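\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\CY}{Calabi-Yau}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}

\title{The Fundamental Groups of\\ Torus Fibered Calabi-Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite fundamental groups of all torus fibered \CY{} threefolds are
determined. They are the cyclic groups of order at most six,
$\Z_2\times\Z_2$, $\Z_2\times\Z_4$ and $\Z_3\times\Z_3$. No assumption
is made on the base, on the singular fibers or on the existence of
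sections. For the largest group, $\Z_3\times\Z_3$, the universal cover
is shown to be fibered over $\CP^2$ or over a $dP_9$ surface, and in the
second case its Jacobian is birational to a fiber product of two $dP_9$
surfaces. As a consequence, Wilson lines on a torus fibered threefold
never lower the rank of $\Spin(10)$, and exactly three fundamental
groups can break it to the standard model gauge group times $U(1)$.
\end{abstract}

\section{Introduction}

A heterotic compactification on a \CY{} threefold $X$ asks two things of
the geometry. To break a grand unified group with Wilson
lines~\cite{Witten}, the group $\pi_1(X)$ has to be large enough. To
build stable vector bundles from spectral covers~\cite{FMW}, $X$ has to
be fibered by tori. It is natural to ask how far these demands are
compatible. Without a fibration, the fundamental group can be
non-Abelian and can have order $64$~\cite{BorisovHua}.

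Torus fibered threefolds with fundamental group $\Z_2$ and
$\Z_2\times\Z_2$ were used for model building in~\cite{DOPW,OPR}. Braun,
Ovrut, Pantev and Reinbacher~\cite{BOPR} then constructed a family with
$\pi_1(X)=\Z_3\times\Z_3$. All of these are free quotients of Schoen's
fiber product of two $dP_9$ surfaces~\cite{Schoen}. Bouchard and
Donagi~\cite{BD} classified the free, fibration preserving actions of
Abelian groups on smooth fiber products. Together with the trivial
group, the groups they found are
\begin{equation}
  \label{eq:list}
  1,\quad \Z_2,\quad \Z_3,\quad \Z_4,\quad \Z_5,\quad \Z_6,\quad
  \Z_2\times\Z_2,\quad \Z_2\times\Z_4,\quad \Z_3\times\Z_3 \,.
\end{equation}
Karayayla~\cite{Karayayla} obtained the same groups from small
resolutions of certain nodal fiber products.

Less is known outside of this class. Anderson, Gray and
Hammack~\cite{AGH} scanned $20{,}700$ pairs of a fibration and a free
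symmetry on complete intersection threefolds. Every compatible group in
their data belongs to~\eqref{eq:list}. The F-theory analysis
of~\cite{AGGO,AGO} treats cyclic quotients under assumptions on the base
and its fixed points, and Hajouji and Oehlmann~\cite{HO} obtained bounds
for quotients built from translations by torsion sections. Gross's
finiteness theorem~\cite{Gross} applies more widely, but does not provide
a list of groups. To our knowledge, it has remained open whether some
other construction could give a larger or a non-Abelian group.

In this paper we settle the question. Our results are the following.
\begin{itemize}
\item The list~\eqref{eq:list} is complete for \emph{all} torus fibered
  \CY{} threefolds with finite fundamental group
  (Theorem~\ref{thm:groups}). The base may be singular and the fibration
  need not be flat. The list remains valid if $X$ has canonical
  singularities, or if the fibration is only a rational map.
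\item If $\pi_1(X)=\Z_3\times\Z_3$, then the base of the universal cover
  is $\CP^2$ or a $dP_9$. In the latter case, the Jacobian fibration is
  birational to a fiber product of two $dP_9$ surfaces
  (Theorem~\ref{thm:Z3Z3}).
\end{itemize}
Thus the group of~\cite{BOPR} is the largest possible one, and the type
of base chosen there is one of only two that can occur.

The main step is to show that a free action on the threefold forces the
induced action on the resolved base to have determinant $1$ at every
fixed point. For this we combine the holomorphic Lefschetz formula with
Koll\'ar's theorems on direct images of canonical sheaves. The latter
were recently applied to multiple fibers of \CY{} fibrations
in~\cite{KOS}. The resulting problem on surfaces is close to known work.
The del Pezzo quotients that appear are among the Gorenstein surfaces
of Miyanishi and Zhang~\cite{MZ}, see also~\cite{Zhang,Blanc}, and our
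count of fixed points imitates the one for symplectic automorphisms of K3
surfaces~\cite{Mukai}. We give a direct derivation of what is needed.

The plan is as follows. In Section~\ref{sec:wilson} we work out what the
groups~\eqref{eq:list} can do as Wilson lines.
Section~\ref{sec:base} transfers the problem from the threefold to its
base. The action on the base is shown to be faithful in
Subsection~\ref{sec:faithful}, and the determinant condition is derived
in~\ref{sec:det}. Group actions of this kind are classified in
Section~\ref{sec:surfaces}, which leads to the first theorem in
Section~\ref{sec:pi1}. Section~\ref{sec:Z3Z3} is devoted to
$\Z_3\times\Z_3$. Two technical points are proven in the appendices.

\section{Breaking $\Spin(10)$ with Wilson Lines}
\label{sec:wilson}

An $SU(4)$ bundle leaves a $\Spin(10)$ subgroup of $E_8$ unbroken. As
in~\cite{BOPR}, a Wilson line is a homomorphism $G=\pi_1(X)\to\Spin(10)$,
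and the low energy gauge group is the commutant of its image. Let $G$ be
one of the groups~\eqref{eq:list}. It is Abelian with at most two
generators. In a compact simply connected Lie group, two commuting
elements lie in a common maximal torus~\cite{Borel}. Hence the commutant
has rank $5$.

The characters of the maximal torus are generated by $e_1,\dots,e_5$ and
$\frac12(e_1+\cdots+e_5)$. Write the character group $\widehat G$ of $G$
additively, and let $\xi_i\in\widehat G$ be the restriction of $e_i$. A
collection $(\xi_i)$ comes from a Wilson line precisely if
$\sum\xi_i\in2\widehat G$. The root $e_i\pm e_j$ is unbroken precisely
if $\xi_i\pm\xi_j=0$. Sort the $\xi_i$ into classes of elements which
agree up to sign. A class $\pm\xi$ with $n$ members contributes the root
system $A_{n-1}$ if $2\xi\neq0$, and $D_n$ if $2\xi=0$. To obtain
$A_2\oplus A_1$ one therefore needs three members $\pm\xi$ and two
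members $\pm\xi'$ with
\begin{equation}
  \label{eq:wilson}
  2\xi\neq0\,,\qquad 2\xi'\neq0\,,\qquad \xi'\neq\pm\xi\,,\qquad
  \xi\in2\widehat G\,.
\end{equation}
The first and last conditions are incompatible if $4\widehat G=0$, and
the first three cannot be met in $\Z_3$. On the other hand, one can take
$(\xi,\xi')=(2,1)$ in $\Z_5$ and in $\Z_6$, and a basis in
$\Z_3\times\Z_3$.

To summarize, no group in~\eqref{eq:list} lowers the rank, and the gauge
algebra $\mathfrak{su}(3)\oplus\mathfrak{su}(2)\oplus
\mathfrak{u}(1)\oplus\mathfrak{u}(1)$ can be reached exactly for $\Z_5$,
$\Z_6$ and $\Z_3\times\Z_3$. Model building with the last two groups is
discussed in~\cite{BD2} and~\cite{BOPR}. We now show that no other group
needs to be considered.

\section{Torus Fibrations and Their Bases}
\label{sec:base}

\subsection{The Universal Cover}
\label{sec:cover}

By a \CY{} threefold we mean a smooth complex projective threefold $X$
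with trivial canonical sheaf $\omega_X$ and finite fundamental
group\footnote{For infinite fundamental groups see~\cite{OS}.}. A torus
fibration is a surjective morphism $\pi:X\to B$ to a normal projective
surface, with connected fibers, whose general fiber is a curve of genus
one.

Let $G=\pi_1(X)$ and let $\Xt$ be the universal cover. The group $G$ acts
freely on $\Xt$ and fixes the holomorphic $3$-form $\Omega$, since this
form is pulled back from $X$. We have $h^1(\Os_{\Xt})=0$, and hence
$h^2(\Os_{\Xt})=0$ by Serre duality. The Stein factorization of
$\Xt\to B$ is a $G$-equivariant torus fibration
\begin{equation}
  \tilde\pi:\Xt\to\Bt\,,\qquad B=\Bt/G\,.
\end{equation}
Let $\nu:S\to\Bt$ be the minimal resolution. The $G$ action lifts to
$S$, and $K_S\cdot C\geq0$ for each curve $C$ contracted by $\nu$.
Resolving the rational map $\Xt\dashrightarrow S$ equivariantly, we
obtain a smooth projective threefold $Y$ and equivariant morphisms
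\begin{equation}
  \rho:Y\to\Xt\,,\qquad f:Y\to S\,,\qquad
  \nu\circ f=\tilde\pi\circ\rho\,,
\end{equation}
with $\rho$ birational. The action on $Y$ is again free.

By birational invariance, $Y$ is simply connected and has no holomorphic
$2$-forms. Since $f$ is surjective with connected fibers, the same is
true of $S$. In particular,
\begin{equation}
  \label{eq:Sbasic}
  H^0(S,\omega_S)=0\,,\qquad
  \Pic(S)=H^2(S,\Z)\ \text{is torsion free}\,,
\end{equation}
and numerically equivalent divisors on $S$ are linearly equivalent.

\subsection{Direct Images and Lefschetz Numbers}

We will use two theorems of Koll\'ar~\cite[Theorem~2.1 and
Proposition~7.6]{Kollar}. Let $h:Y\to W$ be a surjective morphism of
projective varieties, with $Y$ smooth, and let $d=\dim Y-\dim W$.
\begin{itemize}
\item[(K1)] The sheaves $R^ih_*\omega_Y$ are torsion free. In particular
  they vanish for $i>d$.
\item[(K2)] If $W$ is smooth and $h$ has connected fibers, then
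  $R^dh_*\omega_Y\simeq\omega_W$.
\end{itemize}
Hence our map $f$ has only two non-zero direct images,
\begin{equation}
  \label{eq:images}
  \Fs=f_*\omega_Y\,,\qquad R^1f_*\omega_Y\simeq\omega_S\,.
\end{equation}
The sheaf $\Fs$ is torsion free of rank one, and $\Omega$ is an invariant
section of it. The isomorphism in eq.~\eqref{eq:images} is unique up to
scale, so it is equivariant up to a character of $G$. This character is
trivial, because $G$ acts trivially on both
$H^2(S,R^1f_*\omega_Y)=H^3(Y,\omega_Y)$ and $H^2(S,\omega_S)$.

For an automorphism $g$ of finite order of a projective manifold and a
$\langle g\rangle$-equivariant coherent sheaf $V$, put
$L(g,V)=\sum(-1)^i\Tr\big(g\,|\,H^i(V)\big)$. This number is additive in
exact sequences. If $V$ is a vector bundle and $g$ has finitely many
fixed points, the holomorphic Lefschetz formula~\cite{AB} reads
\begin{equation}
  \label{eq:AB}
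  L(g,V)=\sum_{g(p)=p}\frac{\Tr(g\,|\,V_p)}{\det(1-g\,|\,T_p^*)}\,.
\end{equation}
Now take $1\neq g\in G$ and a $\langle g\rangle$-equivariant vector
bundle $V$ on $S$. There are no fixed points on $Y$, so
$L(g,\omega_Y\otimes f^*V)=0$. The Leray spectral sequence and the
projection formula turn this into an identity on the base,
\begin{equation}
  \label{eq:key}
  L(g,\Fs\otimes V)=L(g,\omega_S\otimes V)\,.
\end{equation}
We will apply it with two different choices of $V$.

\subsection{Faithfulness of the Action on the Base}
\label{sec:faithful}

Suppose that some $g\neq1$ acts trivially on $S$. Then it acts trivially
on $\omega_S$. It also acts trivially on $\Fs$, which is torsion free of
rank one and has a non-zero invariant section. Give any line bundle $M$
on $S$ the trivial action. Then eq.~\eqref{eq:key} says that
$\chi(\Fs\otimes M)=\chi(\omega_S\otimes M)$. Subtracting the same
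equation for $M=\Os_S$ and using Riemann-Roch, we find
\begin{equation}
  \big(c_1(\Fs)-K_S\big)\cdot M=0\qquad\text{for all }M\in\Pic(S)\,.
\end{equation}
Therefore $\omega_S$ is isomorphic to the double dual $\Fs^{**}$. The
latter has the section $\Omega$, in contradiction to
eq.~\eqref{eq:Sbasic}.

We conclude that $G$ acts faithfully on $S$. Note for later use that
$\Bt$ played no role here. The argument applies to any subgroup of $G$
and any equivariant rational map from $\Xt$ onto a smooth projective
surface whose general fiber, after resolving the map, is a connected
curve of genus one.

\subsection{Fixed Points on the Base}
\label{sec:det}

Next we determine $\Fs$. This is where the minimality of $\nu$ enters.
From $\rho_*\omega_Y=\Os_{\Xt}\,\Omega$ we get
$\nu_*\Fs=\Os_{\Bt}\,\Omega$. So $\Omega$ generates $\Fs$ away from the
exceptional curves of $\nu$, and
\begin{equation}
  \label{eq:sandwich}
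  \Os_S\,\Omega\subset\Fs\subset\Fs^{**}=\Os_S(Z)\,\Omega
\end{equation}
for an effective $\nu$-exceptional divisor $Z$.

The sheaf $R^1\nu_*\Fs$ is supported on finitely many points. By the
Leray spectral sequence it injects into $R^1(\nu\circ f)_*\omega_Y$,
which is torsion free by (K1). Hence $R^1\nu_*\Fs=0$. The quotient
$\Fs^{**}/\Fs$ has finite support, so $R^1\nu_*\Os_S(Z)=0$ as well.
Since the fibers of $\nu$ have dimension at most one, the surjection
$\Os_S(Z)\to\Os_Z(Z)$ now gives $H^1(\Os_Z(Z))=0$. Consequently,
\begin{equation}
  0\leq\chi\big(\Os_Z(Z)\big)=\tfrac12\big(Z^2-K_S\cdot Z\big)\,.
\end{equation}
But $K_S\cdot Z\geq0$, and $Z^2<0$ for any non-zero exceptional divisor.
It follows that $Z=0$, and eq.~\eqref{eq:sandwich} becomes an
equivariant identification
\begin{equation}
  \label{eq:Ftrivial}
  f_*\omega_Y=\Os_S\,\Omega\,.
\end{equation}

Let $p\in S$ be a fixed point of $g\neq1$, and let $\C_p$ be the
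skyscraper sheaf at $p$. Because $S$ is smooth and projective, $\C_p$
has a finite resolution $V_\bullet$ by $\langle g\rangle$-equivariant
vector bundles. Take the alternating sum of eq.~\eqref{eq:key} over the
terms of this resolution. Using eq.~\eqref{eq:Ftrivial}, we obtain
\begin{equation}
  1=L(g,\C_p)=L(g,\omega_S\otimes\C_p)=\det\big(g\,|\,T_p^*S\big)\,.
\end{equation}
No information about the fiber over $p$ was needed. It may be singular,
non-reduced or two-dimensional.

Call a faithful action of a finite group on a smooth surface
\emph{unimodular} if $\det dg_p=1$ whenever $g(p)=p$. In
Appendix~\ref{app:rational} we deduce from eq.~\eqref{eq:Ftrivial} that
$S$ is rational. To summarize, $\pi_1(X)$ has a unimodular action on the
rational surface $S$.

\section{Rational Surfaces with Unimodular Actions}
\label{sec:surfaces}

\subsection{Counting Fixed Points}
\label{sec:count}

In this section $G$ is any finite group with a unimodular action on a
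smooth projective rational surface $S$. The action can be linearized
near each point. Hence every stabilizer embeds in $SL(2,\C)$. At a fixed
point $p$ of an element $g$ of order $n>1$, the eigenvalues are
$\lambda_p^{\pm1}$ with $\lambda_p$ a primitive $n$-th root of unity. In
particular the fixed points are isolated, and eq.~\eqref{eq:AB} gives
\begin{equation}
  \label{eq:count}
  1=L(g,\Os_S)=\sum_{g(p)=p}\frac{1}{|1-\lambda_p|^2}\,.
\end{equation}
So there is at least one fixed point $p$. Passing to another generator of
$\langle g\rangle$, we may take $\lambda_p=e^{2\pi i/n}$. All terms are
positive, so $2\sin(\pi/n)\geq1$. That is, $n\leq6$.

For $n=2,3,4,6$, each term in eq.~\eqref{eq:count} equals
$\frac12,\frac13,\frac12,1$ respectively. For $n=5$ the possible terms
are $\frac{1}{10}(5\pm\sqrt5)$, and the two must occur equally often.
Therefore,
\begin{equation}
  \label{eq:fixed}
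  \begin{array}{c|ccccc}
    \text{order of }g & 2&3&4&5&6\\ \hline
    \text{number of fixed points} & 4&3&2&2&1
  \end{array}
\end{equation}

We also need two divisibility conditions. By unimodularity and
eq.~\eqref{eq:AB}, the virtual character
$g\mapsto L(g,\omega_S^{-1})-L(g,\Os_S)$ vanishes for $g\neq1$. It is
therefore an integer multiple of the regular character. Its value at
$g=1$ is $K_S^2$, so
\begin{equation}
  \label{eq:divK}
  |G|\ \text{divides}\ K_S^2\,.
\end{equation}
Second, let $g$ of order $n$ preserve a smooth rational curve $C$. Fixed
points are isolated, so $\langle g\rangle$ acts faithfully on $C$. The
stabilizers act trivially on the fibers of $\omega_S|_C$, so this line
bundle descends to $C/\langle g\rangle$. Hence
\begin{equation}
  \label{eq:divC}
  n\ \text{divides}\ -K_S\cdot C=C^2+2\,.
\end{equation}

\subsection{Minimal Models}
\label{sec:minimal}

By eq.~\eqref{eq:divC}, no element $g\neq1$ preserves a $(-1)$-curve.
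Contracting a $G$-orbit of disjoint $(-1)$-curves thus produces a free
orbit of points, and the action remains unimodular. Repeating this as
long as possible, we get
\begin{equation}
  \label{eq:tower}
  S=S_r\to\cdots\to S_1\to S_0\,,
\end{equation}
where each arrow is the blowup of one free orbit. By the theorem of
Manin and Iskovskikh, see~\cite[Theorem~3.8]{DI}, the $G$-minimal
surface $S_0$ either has an equivariant conic bundle $S_0\to\CP^1$ or is
a del Pezzo surface.

Consider a conic bundle first. Any $g\neq1$ fixes a point of $\CP^1$ and
so preserves a fiber. Suppose this fiber is singular, that is, a union
of two $(-1)$-curves meeting transversely. Then $g$ exchanges the two
curves, and $g^2=1$ because $g^2$ preserves them. At the node, $dg$ is
an involution of determinant $1$, so $dg=-1$. This cannot exchange the
two tangent directions. Hence the fiber is smooth, and
eq.~\eqref{eq:divC} shows that $g$ has order $2$. Moreover, $G$ acts
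faithfully on $\CP^1$, since an element preserving every fiber has
infinitely many fixed points. A subgroup of $PGL(2,\C)$ of exponent $2$
has order at most $4$. Therefore,
\begin{equation}
  \label{eq:conic}
  G\ \text{preserves a conic bundle}\quad\Longrightarrow\quad
  G\subset\Z_2\times\Z_2\,.
\end{equation}

Now let $S_0$ be a del Pezzo surface. Then $1\leq K_{S_0}^2\leq9$, and
eq.~\eqref{eq:divK} gives $|G|\leq9$. All groups of order at most $5$
appear in~\eqref{eq:list}. For $|G|\geq5$ we must have $K_{S_0}^2=|G|$.
The remaining orders are treated one by one.
\begin{description}
\item[Order 6.] Suppose $G$ is the symmetric group on three letters. An
  involution permutes the three fixed points of the normal subgroup
  $\Z_3$, so it fixes one of them. Then $G$ embeds in $SL(2,\C)$, which
  is impossible as $SL(2,\C)$ has only one involution. Hence $G=\Z_6$.
\item[Order 7.] There are no elements of order $7$.
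\item[Order 8.] The blowup of $\CP^2$ at one point has an invariant
  $(-1)$-curve, so $S_0=\CP^1\times\CP^1$. The subgroup preserving each
  ruling has index at most $2$. By eq.~\eqref{eq:conic} it is
  $\Z_2\times\Z_2$. An involution exchanging the rulings has the form
  $(x,y)\mapsto(\tau y,\tau^{-1}x)$ and fixes a curve. So the other four
  elements have order $4$. The only group of order $8$ with exactly
  three involutions is $\Z_2\times\Z_4$.
\item[Order 9.] Here $S_0=\CP^2$, and $G=\Z_3\times\Z_3$ because there
  are no elements of order $9$.
\end{description}
In the last case the action is unique. If lifts of the two generators to
$GL(3,\C)$ commuted, then $G$ would be the full $3$-torsion of a
diagonal torus, and some element would fix a line. So the commutator of
the lifts is a primitive cube root of unity. In suitable coordinates,
$G$ is then generated by
\begin{equation}
  \label{eq:heis}
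  [x:y:z]\mapsto[y:z:x]\,,\qquad
  [x:y:z]\mapsto[x:\zeta y:\zeta^2z]\,,\qquad \zeta=e^{2\pi i/3}\,.
\end{equation}

\subsection{Singularities of the Quotient}

We have found that $G$ is one of the groups~\eqref{eq:list}. A finite
Abelian subgroup of $SL(2,\C)$ is cyclic. Hence all stabilizers are
cyclic, and an orbit with stabilizer $\Z_n$ gives an $A_{n-1}$
singularity of $S/G$. The orbits can be read off from
eq.~\eqref{eq:fixed}. For example, $\Z_2\times\Z_4$ has two cyclic
subgroups of order $4$, each fixing one orbit of two points. These four
points are all the fixed points of their common involution. Each of the
other two involutions fixes one orbit of four points. The same count in
the other cases gives Table~\ref{tab:sing}.
\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{c|c||c|c}
    $G$ & Singularities & $G$ & Singularities\\ \hline
    $\Z_2$ & $4A_1$ & $\Z_6$ & $A_1+A_2+A_5$\\
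    $\Z_3$ & $3A_2$ & $\Z_2\times\Z_2$ & $6A_1$\\
    $\Z_4$ & $A_1+2A_3$ & $\Z_2\times\Z_4$ & $2A_1+2A_3$\\
    $\Z_5$ & $2A_4$ & $\Z_3\times\Z_3$ & $4A_2$
  \end{tabular}
  \caption{The singular points of $S/G$.}
  \label{tab:sing}
\end{table}

\section{The Fundamental Group}
\label{sec:pi1}

\subsection{Smooth Threefolds}

Let us return to the threefold and record one more consequence of the
fixed points. Let $M$ be the pullback to $Y$ of a line bundle on $X$.
Take $g\in G$ of order $n>1$, a fixed point $p\in S$, and the resolution
$V_\bullet$ of $\C_p$ from Subsection~\ref{sec:det}. The virtual
character $\sum_j(-1)^jL(\,\cdot\,,M\otimes f^*V_j)$ of
$\langle g\rangle$ vanishes away from the identity, so its value at the
identity is divisible by $n$. By Riemann-Roch this value is the degree
of $M$ on a general fiber of $f$. Since $G$ acts faithfully on $S$, such
a fiber maps isomorphically to a general fiber of $\pi$. Hence $n$
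divides the degree of every multisection of $\pi$.

Finally, each group in~\eqref{eq:list} is realized by a torus fibered
quotient of a smooth fiber product~\cite[Theorem~7.1]{BD}. Combining
this with Sections~\ref{sec:base} and~\ref{sec:surfaces}, we have proven
the following.

\begin{theorem}
  \label{thm:groups}
  A finite group $G$ is the fundamental group of a torus fibered \CY{}
  threefold $\pi:X\to B$ if and only if it is one of the nine
  groups~\eqref{eq:list}. For every such fibration, with $S$ the minimal
  resolution of the base of the universal cover:
  \begin{enumerate}
  \item $S$ is rational, $G$ acts on it faithfully with isolated fixed
    points, and the singularities of $S/G$ are those of
    Table~\ref{tab:sing}.
  \item $|G|$ divides $K_S^2$. If $|G|\geq5$, then $S$ is obtained from
    a del Pezzo surface of degree $|G|$ by successively blowing up free
    orbits.
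  \item The degree of any multisection of $\pi$ is divisible by the
    exponent of $G$. In particular, $\pi$ has no rational section if
    $G\neq1$.
  \end{enumerate}
\end{theorem}

This accounts for three observations made in the scan of~\cite{AGH}: no
non-Abelian group preserves a fibration, no element of order greater
than six does, and the whole group always acts faithfully on the base.

\subsection{Singular Threefolds and Rational Fibrations}

The list of groups does not change if $X$ is allowed to have canonical
singularities, still with $\omega_X\simeq\Os_X$ and finite $\pi_1(X)$.
Indeed, Section~\ref{sec:base} used the smoothness of $\Xt$ only through
\begin{equation}
  \rho_*\omega_Y=\Os_{\Xt}\,\Omega\,,\qquad \pi_1(Y)=1\,,\qquad
  h^2(\Os_Y)=0\,.
\end{equation}
The first property is the definition of canonical singularities in this
setting. The second holds because resolving such singularities preserves
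the fundamental group~\cite{Takayama}. The third follows from Serre
duality on $\Xt$ as before, since canonical singularities are rational.

Now suppose that a \CY{} threefold $X$ is merely birational to a
threefold with a torus fibration. By a theorem of Grassi~\cite{Grassi},
a genus one fibration on a threefold which is not uniruled is
birationally equivalent to a fibration $X'\to B'$, where $X'$ is a
minimal model with terminal singularities. The minimal models $X$ and
$X'$ are isomorphic in codimension one, so $\omega_{X'}$ is trivial.
Also $\pi_1(X')=\pi_1(X)$ by~\cite{Takayama}. Hence $\pi_1(X)$ is again
in the list~\eqref{eq:list}. In other words, if the fundamental group of
a \CY{} threefold is non-Abelian, or has order at least $10$, then no
birational model of it is torus fibered.

\section{Threefolds with $\Z_3\times\Z_3$ Wilson Lines}
\label{sec:Z3Z3}

From now on $X$ is smooth and $G=\Z_3\times\Z_3$. The
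sequence~\eqref{eq:tower} ends at $S_0=\CP^2$ with the
action~\eqref{eq:heis}. If $r=0$, then $\Bt=S=\CP^2$. We assume that
$r\geq1$, and will show that $\Bt$ is a $dP_9$.

\subsection{The Weierstrass Model}

The Jacobian of $f:Y\to S$ has a Weierstrass equation
\begin{equation}
  \label{eq:W}
  y^2=x^3+ax+b\,,\qquad
  a\in H^0(S,-4K_S)^G\,,\quad b\in H^0(S,-6K_S)^G\,.
\end{equation}
It is \emph{minimal}, meaning that there is no curve along which $a$
vanishes to order at least $4$ and $b$ to order at least $6$. Here the
zero section is understood to vanish to infinite order. These facts
follow from eq.~\eqref{eq:Ftrivial}, see Appendix~\ref{app:W}.

We may regard $a$ and $b$ as sections on $S_1$, where they are still
invariant and minimal. If $r\geq2$, they have multiplicity at least $4$
and $6$, respectively, at each point of $S_1$ that is blown up by
$S_2\to S_1$.

\subsection{The Pencil of Genus One Curves}

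The invariant sections of $-K_{\CP^2}$ form the Hesse pencil, spanned by
$x^3+y^3+z^3$ and $xyz$. Its singular members are four triangles. The
group $G$ permutes the sides of each triangle transitively, and the
vertices have non-trivial stabilizers.

Choose a member of the pencil through the free orbit blown up by
$S_1\to\CP^2$. It is smooth at these nine points, and if it is a
triangle then each side contains three of them. Its proper transform
$C\subset S_1$ is the zero locus of an invariant section $c$ of
$-K_{S_1}$. The line bundle $N=\Os_C(C)$ has degree zero on every
component of $C$. So $N^n$ is either trivial or has no cohomology.
Consider the exact sequences
\begin{equation}
  \label{eq:restrict}
  0\to\Os_{S_1}\big((n-1)C\big)\xrightarrow{\ c\ }
  \Os_{S_1}(nC)\to N^n\to0\,.
\end{equation}
If $N$ had infinite order, then $a$ and $b$ would be multiples of $c^4$
and $c^6$, contradicting minimality. Hence $N$ has some finite order
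$m$.

From eq.~\eqref{eq:restrict} we get $H^1(\Os_{S_1}(nC))=0$ for
$0\leq n<m$. Therefore $H^0(\Os_{S_1}(mC))$ has a basis $c^m,v$, where
$v$ has no zeros on $C$. We choose $v$ to be an eigenvector of $G$ and
call its character $\epsilon$. Every section of $\Os_{S_1}(nC)$ is a
polynomial in $c$ and $v$. This follows by induction on $n$: subtract a
multiple of $v^{n/m}$ if $m$ divides $n$, and then divide by $c$.

The function $s=v/c^m$ defines a morphism
\begin{equation}
  \phi:S_1\to\CP^1\,,
\end{equation}
classically known as a Halphen pencil of index $m$. Its fibers are
connected because $h^0(\Os_{S_1}(mC))=2$. The fiber class is
$-mK_{S_1}$, so $\phi$ is a relatively minimal genus one fibration. The
fiber at $s=\infty$ is $mC$, and Kodaira's canonical bundle formula
leaves no room for a multiple fiber at finite $s$. The group $G$ acts on
$s$ through $\epsilon$. Put
\begin{equation}
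  T=\ker\epsilon\,,
\end{equation}
a group of order $9$ or $3$. The Weierstrass coefficients now take the
form
\begin{equation}
  \label{eq:ab}
  a=c^4\alpha(s)\,,\qquad b=c^6\beta(s)\,,\qquad
  \deg\alpha\leq\frac4m\,,\quad\deg\beta\leq\frac6m\,.
\end{equation}
By minimality along $C$, the polynomials $\alpha$ and $\beta$ are not
both constant. If $\epsilon\neq1$, then they are polynomials in $s^3$.

\subsection{Excluding Further Blowups}

Suppose that $r\geq2$, and let $q\in S_1$ be one of the points blown up
next. It has trivial stabilizer. Let $F$ be the scheme theoretic fiber
of $\phi$ through $q$ if $s(q)$ is finite, and let $F=C$ otherwise. By
eq.~\eqref{eq:ab}, near $F$ the sections $a$ and $b$ are, up to units,
the $i$-th and $j$-th powers of an equation of $F$ for some
$i,j\leq\infty$. Minimality says that $i<4$ or $j<6$. If $\mu$ is the
multiplicity of $F$ at $q$, then
\begin{equation}
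  \label{eq:mult}
  \mu i\geq4\,,\qquad \mu j\geq6\,.
\end{equation}
Hence $q$ is a singular point of $F$. Singular points of $C$ have
non-trivial stabilizers, so $s(q)$ is finite and $F$ is a non-multiple
fiber from Kodaira's list. There are three cases.
\begin{enumerate}
\item $F$ is $G$-stable and not reduced. Then it is a tree of smooth
  rational curves. A group of odd order acting on a finite tree fixes a
  vertex, so $G$ preserves one of the components. It acts faithfully
  there, since fixed points are isolated. But $PGL(2,\C)$ has no
  subgroup $\Z_3\times\Z_3$.
\item $F$ is $G$-stable and reduced. The orbit of $q$ provides nine
  singular points, so $F$ is a cycle $I_n$ with $n\geq9$. The group $G$
  acts on this cycle through a subgroup of odd order of a dihedral
  group, and such a subgroup is cyclic. So some $g\neq1$ fixes every
  node, including $q$.
\item $F$ is not $G$-stable. Then $|T|=3$ and $F$ is one of three
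  isomorphic fibers. Since $S_1$ has Euler number $12$, that of $F$ is
  at most $4$, and $F$ is reduced. The $T$-orbit of $q$ provides three
  singular points, so $F$ is of type $I_n$ and $\mu=2$. By
  eq.~\eqref{eq:mult}, $\alpha$ has three zeros of order at least $2$
  and $\beta$ has three zeros of order at least $3$. The degree bounds
  in eq.~\eqref{eq:ab} then force $\alpha=\beta=0$.
\end{enumerate}
Each case is contradictory. Therefore $S=S_1$.

It follows that $\Bt$ is smooth. The space $\Pic(S)^G\otimes\Q$ is
two-dimensional with a non-degenerate intersection form, and $K_S^2=0$.
So the invariant classes orthogonal to $K_S$ are the multiples of $K_S$.
If $\nu$ contracted any curves, their sum $D$ would be invariant with
$D^2<0$ and $K_S\cdot D\geq0$. As $-mK_S$ is a fiber class, this gives
$K_S\cdot D=0$ and hence $D^2=0$, which is absurd. Thus $\Bt=S$.

\subsection{Excluding a Multiple Fiber}

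It remains to show that $m=1$. Let $k=\C(s)$, and let $E$ be the
elliptic curve
\begin{equation}
  \label{eq:E}
  y^2=x^3+\alpha(s)\,x+\beta(s)
\end{equation}
over $k$. By eq.~\eqref{eq:ab}, the Jacobian of the generic fiber of
$\Xt\to S$ is the pullback of $E$ to the function field $\C(S)$.
Equation~\eqref{eq:E} is minimal at finite $s$ because
eq.~\eqref{eq:W} is minimal. At $s=\infty$, its coefficients vanish to
orders $4-\deg\alpha$ and $6-\deg\beta$. It is minimal there too, since
$\alpha$ and $\beta$ are not both constant. So $E$ is the generic fiber
of a rational elliptic surface $S'$.

The general fiber of $\Xt\to S\to\CP^1$ has trivial canonical bundle and
maps onto a curve of genus one, so it is an Abelian surface. The generic
fiber $\Xt_k$ is thus a torsor under an Abelian surface $A$ over $k$.
The kernel of the map from $A$ to the Jacobian of $S_k$ is an elliptic
curve over $k$ which becomes isomorphic to $E$ over $\C(S)$.
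Isomorphisms of elliptic curves over $k$ are defined over a finite
extension of $k$, and $k$ is algebraically closed in $\C(S)$. Hence this
kernel is $E$ itself. By Poincar\'e reducibility there is a second
elliptic curve $E_1\subset A$, defined over $k$, such that
\begin{equation}
  E\longrightarrow E'=A/E_1
\end{equation}
is an isogeny.

The group $T$ acts freely on the general Abelian fiber. It fixes $\Omega$
and $s$, and so preserves the holomorphic $2$-form on that fiber. An
automorphism of finite order whose linear part has eigenvalues
$\lambda^{\pm1}\neq1$ would have a fixed point. Hence $T$ acts by
translations, $T\subset A(k)$. Now $\Xt_k\to\Xt_k/E_1$ defines a
rational genus one fibration of $\Xt$, and $T\cap E_1$ acts trivially on
its base. By Subsection~\ref{sec:faithful}, $T\cap E_1$ is trivial. That
is,
\begin{equation}
  \label{eq:Tinj}
  T\hookrightarrow E'(k)\,.
\end{equation}

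We use two standard facts on complex elliptic surfaces~\cite{Miranda}.
First, a fiber is additive precisely if its local monodromy is not
unipotent, and it is of type $I_0^*$ precisely if the monodromy is $-1$.
Both properties are therefore preserved by isogenies. Second, the
torsion sections inject into the component group of any additive fiber.
This group has order at most $4$, and is $\Z_2\times\Z_2$ for $I_0^*$.

Suppose that $m\geq2$. Then $\deg\alpha\leq2$ and $\deg\beta\leq3$, so
$E$ and $E'$ have additive fibers at $s=\infty$. By
eq.~\eqref{eq:Tinj}, $|T|=3$. Then $\alpha$ and $\beta$ are polynomials
in $s^3$, so $\alpha$ is constant and $\deg\beta=3$. The fibers at
infinity are consequently of type $I_0^*$. But $\Z_3$ does not inject
into $\Z_2\times\Z_2$. Hence $m=1$.

So $c$ and $v$ are plane cubics, and the nine exceptional curves of
$S\to\CP^2$ are sections of $\phi$. To summarize, we have proven the
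following.

\begin{theorem}
  \label{thm:Z3Z3}
  Let $X\to B$ be a torus fibered \CY{} threefold with fundamental group
  $G=\Z_3\times\Z_3$. Then the base $\Bt$ of the universal cover is
  smooth, the singularities of $B=\Bt/G$ are four $A_2$ points, and one
  of the following holds.
  \begin{enumerate}
  \item $\Bt=\CP^2$, with the action~\eqref{eq:heis}.
  \item $\Bt$ is a $dP_9$. It is defined by a $G$-stable pencil of plane
    cubics whose base points form one free orbit of~\eqref{eq:heis}. The
    Jacobian of $\Xt\to\Bt$ is birational over $\Bt$ to the fiber
    product $\Bt\times_{\CP^1}S'$ with a second $dP_9$ surface $S'$.
  \end{enumerate}
\end{theorem}

Both cases occur. The first is realized by the free $\Z_3\times\Z_3$
quotient of the bicubic in $\CP^2\times\CP^2$, see~\cite{CD,AGH}. The
threefolds of~\cite{BOPR} realize the second, with $\epsilon\neq1$. The
theorem classifies the bases. It does not classify all threefolds over
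them, and we do not claim in the second case that $\Xt$ is birational to
its Jacobian.

\appendix

\section{Rationality of the Base}
\label{app:rational}

The rationality of $S$ also follows from~\cite[Proposition~2.3]{Gross},
but eq.~\eqref{eq:Ftrivial} gives a short proof. Let $D\subset S$ be a
general very ample curve. By Bertini's theorem, $Y_D=f^{-1}(D)$ is a
smooth connected surface. It has a genus one fibration, so
$\chi(\Os_{Y_D})\geq0$. By adjunction and eqns.~\eqref{eq:images}
and~\eqref{eq:Ftrivial},
\begin{equation}
  \chi(\Os_{Y_D})=\chi\big(\omega_Y(Y_D)\big)-\chi(\omega_Y)
  =\chi\big(\Os_S(D)\big)-\chi\big(\omega_S(D)\big)=-K_S\cdot D\,.
\end{equation}
Thus $K_S\cdot D\leq0$, and a non-zero section of $2K_S$ could have no
zeros. Since $\Pic(S)$ is torsion free, $K_S$ would then be trivial,
contradicting eq.~\eqref{eq:Sbasic}. Hence $h^0(2K_S)=0$. Also
$h^1(\Os_S)=0$, so $S$ is rational by Castelnuovo's criterion.

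\section{The Weierstrass Coefficients}
\label{app:W}

Here we derive eq.~\eqref{eq:W}. The comparison of a genus one fibration
with its Jacobian is standard, see~\cite{DG,Gross}. We include it to
keep track of the group action.

Let $\eta$ be a local generator of $\omega_S$, and write
$\Omega=\theta\wedge f^*\eta$. Then $\theta$ is a non-zero holomorphic
$1$-form on the generic fiber, and hence on its Jacobian. There are
unique rational functions $a_\eta,b_\eta$ on $S$ such that this Jacobian
is $y^2=x^3+a_\eta x+b_\eta$ with $\theta=dx/y$. Replacing $\eta$ by
$u\eta$ multiplies them by $u^4$ and $u^6$. Therefore
\begin{equation}
  a=a_\eta\,\eta^{-4}\,,\qquad b=b_\eta\,\eta^{-6}
\end{equation}
are well defined rational sections of $-4K_S$ and $-6K_S$. They depend
only on $f$ and $\Omega$, so they are $G$-invariant.

Now work near a general point of a curve $D\subset S$. A holomorphic top
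form extends across an analytic subset if and only if it is locally
square integrable. Integrating over the fibers, we see that for $u$
holomorphic away from $D$, the form $u\,\theta\wedge f^*\eta$ is a
section of $f_*\omega_Y$ precisely if $|u|^2$ times the covolume of the
period lattice of $\theta$ is locally integrable on $S$. This condition
is the same for $Y$ and for any smooth model of its Jacobian.

The minimal Weierstrass model has at worst rational double points
transverse to $D$. For its resolution, the direct image of the canonical
sheaf is therefore generated by $(dx/y)\wedge\eta$, where $x,y$ are the
coordinates of the minimal equation. By eq.~\eqref{eq:Ftrivial}, the
same sheaf is generated by $\theta\wedge\eta$. So $\theta$ differs from
the minimal form $dx/y$ by a unit, and $a_\eta,b_\eta$ are the
coefficients of a minimal equation along $D$. As $D$ was arbitrary, $a$
and $b$ are holomorphic and minimal along every curve.

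\end{document}
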